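\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ques*}{Questions}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{On the limit points of Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Szekeres conjectured that the Sudler product $P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|$ has lower limit zero for every $\alpha$. This is known to be false, and we prove two substitutes which hold for all irrational $\alpha$. First, either $P_N(\alpha)$ is bounded away from zero, or the complex products $\prod_{r=1}^N(1-e^{2\pi ir\alpha})$ are dense in the plane. A corresponding result holds for every shifted product. Second, $\liminf_NP_N(\alpha)\le2.407\ldots$ and $\limsup_NP_N(\alpha)/N\ge0.856\ldots$, with equality in both bounds at the golden ratio. Once the numbers equivalent to the golden ratio are removed, the largest lower limit is attained at $\sqrt2$, as in Markov's refinement of Hurwitz's theorem.
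\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
For irrational $\alpha$, the Sudler product
\[
P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|
\]
is the modulus of the $q$-Pochhammer symbol $(q;q)_N$ at $q=e^{2\pi i\alpha}$. This paper is about the values which these products approach as $N\to\infty$.

Most earlier work concerns a single candidate, namely zero. Erd\H{o}s and Szekeres \cite{ES} proved that zero is a limit point for almost every $\alpha$, and they expected no exceptions. Lubinsky \cite{Lu} showed that there are none among the numbers with unbounded partial quotients. The golden ratio $\phi=[0;1,1,\ldots]$ is nevertheless an exception, as was found by Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} and independently by Verschueren. Aistleitner, Technau and Zafeiropoulos \cite{ATZ} then showed that $[0;b,b,\ldots]$ is an exception precisely for $b\le5$. Grepstad, Neum\"uller and Zafeiropoulos \cite{GNZ} ruled out all quadratic irrationals whose period contains a digit of size at least $23$. The optimal thresholds of this type were found in \cite{H2} and \cite{GH}.

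\medskip
\textbf{Theorem (Hauke; Gayfulin, Hauke):} \textit{Let $\alpha=[0;a_1,a_2,\ldots]$. If $\limsup_ka_k\ge7$, then $\liminf_NP_N(\alpha)=0$. If $\limsup_ka_k\le3$, then $\liminf_NP_N(\alpha)>0$.}
\medskip

Less is known about the other limit points. For $\alpha=[0;b,b,\ldots]$ the products converge along the denominators of the convergents to a constant $C_b>0$. This goes back to Mestel and Verschueren \cite{MV}, who found $C_1\approx2.407$; see \cite{ATZ,GNZ} for extensions. For five particular numbers, these constants were shown in \cite{H1} to give the extreme behaviour of the whole sequence.

\medskip
\textbf{Theorem (Hauke):} \textit{If $\alpha=[0;b,b,\ldots]$ with $1\le b\le5$, then}
\begin{equation}\label{hauke}
\liminf_{N\to\infty}P_N(\alpha)=C_b,\qquad \limsup_{N\to\infty}\frac{P_N(\alpha)}N=\frac{\sqrt{b^2+4}}{2\pi}\,C_b .
\end{equation}

We obtain results which require no hypothesis on $\alpha$. Whenever the conjecture of Erd\H{o}s and Szekeres holds for $\alpha$, we determine all limit points of $(q;q)_N$ (Theorem \ref{thm1}). Whenever it fails, we give the sharp bound for the amount by which it can fail (Theorem \ref{thm2}).

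\subsection{Continued fractions and shifted products}
We write $\TT=\mathbb R/\ZZ$, and $\|y\|$ for the distance from $y$ to $\ZZ$. Throughout, $\alpha=[a_0;a_1,a_2,\ldots]$ is irrational, with convergents $p_k/q_k=[a_0;a_1,\ldots,a_k]$. Two irrationals are \emph{equivalent} if their expansions have a common tail. We put
\[
\xi_k=[0;a_{k+1},a_{k+2},\ldots],\qquad \beta_k=\frac{q_{k-1}}{q_k}=[0;a_k,\ldots,a_1],
\]
and recall that
\[
\theta_k:=q_k|q_k\alpha-p_k|=\frac{\xi_k}{1+\xi_k\beta_k}<\frac{q_k}{q_{k+1}}\le\frac1{a_{k+1}} .
\]
Every point of $\TT$ lies within $2/q_k$ of one of $\alpha,2\alpha,\ldots,q_k\alpha$.

We also need Ostrowski's discrepancy bound (see \cite[Chapter 2]{KN}). If all partial quotients of $\beta$ are at most $A$, then for every arc $I\subset\TT$,
\begin{equation}\label{ostr}
\#\{n\le M:n\beta\in I\}-M|I|\ll A\log 2M,\qquad \sum_{n\le M}\big(1-2\{n\beta\}\big)\ll A\log 2M .
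\end{equation}
For rational $\beta$ this holds as long as $M$ is smaller than the denominator.

For a shift $x\in\TT$ and $N\ge0$ we define
\[
g(x)=1-e^{2\pi ix},\qquad Q_N(\alpha,x)=\prod_{r=1}^Ng(x+r\alpha),\qquad P_N(\alpha,x)=|Q_N(\alpha,x)| .
\]
Thus $Q_N(\alpha,0)=(q;q)_N$ and $P_N(\alpha,0)=P_N(\alpha)$, and
\begin{equation}\label{cocycle}
Q_{M+N}(\alpha,x)=Q_M(\alpha,x)\,Q_N(\alpha,x+M\alpha).
\end{equation}

\subsection{Main Results}
A sequence cannot be dense in $\CC$ if it is bounded, or bounded away from zero. Our first theorem says that for shifted Sudler products there is no other obstruction.

\begin{thm}\label{thm1}
Let $\alpha$ be irrational and let $x\in\TT$. If
\begin{equation}\label{hyp}
\inf_NP_N(\alpha,x)=0\qquad\text{and}\qquad\sup_NP_N(\alpha,x)=\infty,
\end{equation}
then the sequence $\big(x+N\alpha,\,Q_N(\alpha,x)\big)_{N\ge1}$ is dense in $\TT\times\CC$.
\end{thm}

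For $x=0$ the second condition in \eqref{hyp} always holds, by \cite{Lu} or by Theorem \ref{thm2} below. We therefore have the following dichotomy.

\begin{cor}\label{cor1}
Let $q=e^{2\pi i\alpha}$ with $\alpha$ irrational. Either $\inf_N|(q;q)_N|>0$, or every complex number is a limit point of $(q;q)_N$. The second alternative holds whenever infinitely many partial quotients of $\alpha$ are at least $7$.
\end{cor}

\begin{rem}
The nearest earlier result is the ergodicity of cylinder flows with a symmetric logarithmic singularity, due to Fr\k{a}czek and Lema\'nczyk \cite{FL}. It gives the density of the moduli $P_N(\alpha,x)$ for almost every $x$. It says nothing about a prescribed shift, and in particular nothing about $x=0$.
\end{rem}

\begin{rem}
For every $\alpha$ there is a shift for which the first condition in \eqref{hyp} fails, by an argument in the spirit of Peres \cite{Pe}. For $\ve>0$ let $E_\ve$ be the compact set of $x$ with $P_N(\alpha,x)\ge e^{-\ve N}$ for all $N$. By the ergodic theorem, $e^{\ve N}P_N(\alpha,y)\to\infty$ for almost every $y$. If this sequence is smallest at $N=M$, then $y+M\alpha\in E_\ve$. So the nested sets $E_\ve$ have a common point $x$, and $P_N(\alpha,x)\ge1$ for all $N$.
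\end{rem}

Our second result is the analogue for Sudler products of Hurwitz's theorem, and of the first step in Markov's chain.

\begin{thm}\label{thm2}
Let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] We have $\liminf_NP_N(\alpha)\le C_1$. If $\alpha$ is not equivalent to $\phi$, then $\liminf_NP_N(\alpha)\le C_2$. If $\alpha$ is equivalent to neither $\phi$ nor $\sqrt2$, then $\liminf_NP_N(\alpha)<2.08$.
\item[(ii)] We have $\limsup_NP_N(\alpha)/N\ge\sqrt5\,C_1/(2\pi)$. If $\alpha$ is not equivalent to $\phi$, then $\limsup_NP_N(\alpha)/N>0.88$.
\end{itemize}
Moreover, $2.08<C_2<C_1$ and $\sqrt5\,C_1/(2\pi)<0.88$.
\end{thm}

By \eqref{hauke}, none of the constants $C_1$, $C_2$ and $\sqrt5\,C_1/(2\pi)$ can be improved. The proof of Theorem \ref{thm2} needs no computer. Its only non-elementary numerical input is four values of the gamma function.

Finally, for numbers with small digits we can decide \eqref{hyp} for every shift. The failure of the conjecture turns out to be confined to a single orbit.

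\begin{thm}\label{thm3}
Suppose that $\limsup_ka_k\le3$.
\begin{itemize}
\item[(i)] The sequence $Q_N(\alpha,x)$ is dense in $\CC$ if and only if $x\notin\ZZ\alpha+\ZZ$.
\item[(ii)] If $\alpha$ is also a quadratic irrational, then $P_N(\alpha)$ has only countably many limit points.
\end{itemize}
\end{thm}

We do not characterise by their digits the numbers in the first alternative of Corollary \ref{cor1}. Our results also have no bearing on the other problem of \cite{ES}, which asks for the least maximum modulus of a product of $N$ factors $1-z^{n_j}$. The following questions are not answered here.

\begin{ques*}\leavevmode
\begin{itemize}
\item How does the chain of constants $C_1,C_2$ in Theorem \ref{thm2}(i) continue, and does the set of all values of $\liminf_NP_N(\alpha)$ contain an interval?
\item Is it true for every quadratic irrational that \eqref{hyp} fails for only countably many shifts?
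\end{itemize}
\end{ques*}

\subsection{Organization of the paper}
Section \ref{sec2} gives a bound for $P_{q_k}(\alpha,y)$ which is uniform in $y$. This is the only estimate used in the proof of Theorem \ref{thm1} in Section \ref{sec3}. In Section \ref{sec4} we relate the products at two consecutive denominators. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Shifted products at convergent denominators}\label{sec2}

We compare $\alpha$ with $p_k/q_k$ and control the error by a cotangent sum. This method is due to Lubinsky \cite{Lu} and to Aistleitner and Borda \cite{AB}. We give the details because we need all shifts at once.

\begin{lem}\label{lem:exp}
For real $t\notin\ZZ$ and real $v$,
\begin{equation}\label{exp}
\log\left|\frac{\sin\pi(t+v)}{\sin\pi t}\right|\le\pi v\cot\pi t+O\Big(\frac{v^2}{\|t\|^2}\Big).
\end{equation}
If $\|t+v\|\ge\|t\|/2$, then \eqref{exp} holds with equality. The implied constants are absolute.
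\end{lem}

\begin{proof}
The square of the quotient is
\[
\rho=1+\sin(2\pi v)\cot\pi t+\sin^2(\pi v)(\cot^2\pi t-1)=1+2\pi v\cot\pi t+O(v^2/\|t\|^2),
\]
so \eqref{exp} follows from $\log\rho\le\rho-1$. Now let $\|t+v\|\ge\|t\|/2$, so that $\rho\ge1/4$. If $|v|\le\|t\|$ we use $\log\rho=\rho-1+O((\rho-1)^2)$. If $|v|>\|t\|$, then both $\log2$ and $\pi v\cot\pi t$ are absorbed by the error term.
\end{proof}

\begin{lem}\label{lem:cot}
Let $k\ge2$, $p/q=p_k/q_k$ and $A=\max_{1\le j\le k}a_j$. Then for $1\le R<q$,
\begin{equation}\label{cot}
\sum_{r\le R}\cot\frac{\pi rp}q\ll q\log2A,\qquad\sum_{r\le R}\Big\|\frac{rp}q\Big\|^{-2}\ll q^2 .
\end{equation}
If $\alpha$ has bounded partial quotients, then for all $R\ge1$,
\begin{equation}\label{cot2}
\sum_{r\le R}\cot\pi r\alpha\ll_\alpha R,\qquad\sum_{r\le R}\|r\alpha\|^{-2}\ll_\alpha R^2 .
\end{equation}
\end{lem}

\begin{proof}
The second bound in \eqref{cot} is clear. For the first, write $rp\equiv n\pmod q$. Since $pq_{k-1}\equiv\pm1\pmod q$, the condition $1\le r\le R$ says that $n\beta_k$ lies in a certain arc $I$. The sum therefore equals
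\[
\sum_{1\le n<q/2}\big(\mathbf 1_I(n\beta_k)-\mathbf 1_{-I}(n\beta_k)\big)\cot\frac{\pi n}q .
\]
By \eqref{ostr} and summation by parts, this is
\[
\ll q\sum_{n\ge1}\frac{\min(n,A\log2n)}{n^2}\ll q\log2A .
\]

For \eqref{cot2}, take the least $k\ge2$ with $q=q_k>2R$, so that $q\ll_\alpha R$. For $r\le R$ we have $|r\alpha-rp/q|\le1/(2q)\le\frac12\|rp/q\|$. Hence $\|r\alpha\|\ge\frac12\|rp/q\|$ and $\cot\pi r\alpha-\cot(\pi rp/q)\ll q^{-1}\|rp/q\|^{-2}$. Now apply \eqref{cot}.
\end{proof}

If $\alpha$ has bounded partial quotients, let $\mathcal K$ be the set of all $k\ge2$. Otherwise let $\mathcal K$ be the set of $k\ge2$ with $a_{k+1}>\max_{1\le j\le k}a_j$. In both cases $\mathcal K$ is infinite.

\begin{prop}\label{prop:sup}
There is a constant $B=B(\alpha)\ge1$ such that, for all $k\in\mathcal K$ and $y\in\TT$,
\begin{equation}\label{sup}
P_{q_k}(\alpha,y)\le B\qquad\text{and}\qquad P_{q_k}(\alpha,y)\le2\pi Bq_k\min_{1\le r\le q_k}\|y+r\alpha\| .
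\end{equation}
If the partial quotients are unbounded, then $P_{q_k-1}(\alpha)/q_k\to1$ as $k\to\infty$ in $\mathcal K$.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{lem:cot}, and put $\delta=q\alpha-p$, so that $|\delta|\le1/(a_{k+1}q)$. Choose $r_0\in\{1,\ldots,q\}$ with $y+r_0p/q\equiv\eta\pmod1$ and $|\eta|\le1/(2q)$. Then
\[
y+r\alpha\equiv t_r+v_r,\qquad t_r=\frac{(r-r_0)p}q,\qquad v_r=\eta+\frac{r\delta}q,\qquad|v_r|\le\frac3{2q}.
\]
The factor of $P_q(\alpha,y)$ with $r=r_0$ is at most $3\pi/q$. Also
\[
\prod_{r\ne r_0}|2\sin\pi t_r|=q\qquad\text{and}\qquad\sum_{r\ne r_0}\cot\pi t_r=0 .
\]
By \eqref{cot} and the oddness of the cotangent, the sum of $\cot\pi t_r$ over the $r\ne r_0$ in any subinterval of $[1,q]$ is $O(q\log2A)$. So Lemma \ref{lem:exp} and summation by parts give
\[
\log P_q(\alpha,y)\le O(1)+\frac{\pi\delta}q\sum_{r\ne r_0}r\cot\pi t_r\le O\Big(1+\frac{\log2A}{a_{k+1}}\Big).
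\]
This is bounded on $\mathcal K$, which proves the first inequality in \eqref{sup}.

The function $Q_q(\alpha,y)$ is a polynomial of degree $q$ in $e^{2\pi iy}$. By Bernstein's inequality its derivative in $y$ has modulus at most $2\pi qB$. It vanishes at $y=-r\alpha$ for $1\le r\le q$, and the second inequality follows.

For the last claim take $y=\eta=0$ and $r_0=q$, and omit the factor $r=q$. As $a_{k+1}\ge2$, the equality case of Lemma \ref{lem:exp} applies. It gives $\log(P_{q-1}(\alpha)/q)\ll(\log2A)/a_{k+1}$, which tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Fix $\alpha$ and $x$ satisfying \eqref{hyp}. In this section we abbreviate $Q_N=Q_N(\alpha,x)$ and $P_N=|Q_N|$. Since $P_N$ is unbounded, no factor vanishes. Thus $x+r\alpha\ne0$ in $\TT$ for all $r\ge1$, and
\[
\liminf_{N\to\infty}P_N=0,\qquad\limsup_{N\to\infty}P_N=\infty,\qquad P_{N+1}\le2P_N .
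\]

Let $\CC^*=\CC\setminus\{0\}$, and let $\Omega$ be the closed set of limit points in $\TT\times\CC^*$ of the sequence $(x+N\alpha,Q_N)$. We have to show that $\Omega=\TT\times\CC^*$. The fibres $\Omega_y=\{w:(y,w)\in\Omega\}$ satisfy
\begin{equation}\label{inv}
\Omega_y=g(y)\,\Omega_{y-\alpha}\qquad(y\ne0),
\end{equation}
because $g$ is continuous and vanishes only at $0$.

Put $\Sigma=\Omega_x$. Iterating \eqref{inv}, we see that
\begin{equation}\label{orbit}
(x+M\alpha,\,sQ_M)\in\Omega\qquad(s\in\Sigma,\ M\ge0).
\end{equation}
Passing to limits in $M$ gives $s\Omega_y\subset\Omega_y$ for all $s\in\Sigma$ and $y\in\TT$. In particular $\Sigma$ is closed under multiplication. The main point is to show that it contains an element off the unit circle.

\begin{lem}\label{lem:u}
There is $u\in\Sigma$ with $2\le|u|\le2B$.
\end{lem}

\begin{proof}
By compactness it suffices to find, for each $\ve>0$, arbitrarily large $N$ with $\|N\alpha\|\le2\ve$ and $2\le P_N\le2B$.

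Choose $J$ such that any $J$ consecutive integers include an $N$ with $\|N\alpha\|\le\ve$. Put $\eta=2^{-J}$ and $R=8\pi B/\eta$. There are denominators $q=q_k$, with $k\in\mathcal K$, and $q'=q_m$ such that
\begin{equation}\label{qq}
q'\ge Rq\qquad\text{and}\qquad\frac{q'}q\,\|q\alpha\|\le\ve .
\end{equation}
Indeed, if the partial quotients are bounded, take $k$ large and $m$ minimal with $q_m\ge Rq_k$. Then $q'/q$ is bounded independently of $k$. If they are unbounded, take $k\in\mathcal K$ large and $m=k+1$. Then $q'/q\ge a_{k+1}\ge R$ and $(q'/q)\|q\alpha\|\le1/q$.

Put $T=J+q'+q$. Choose an arbitrarily large $n_1$ with $P_{n_1}\le\eta$, and then $n_2>n_1$ with $P_{n_2}>2^T\eta$. Let $N_0$ be the last index before $n_2$ with $P_{N_0}\le\eta$. Since the product can at most double in each step, $n_2-N_0>T$. Hence
\begin{equation}\label{stay}
P_N>\eta\qquad(N_0<N\le N_0+T).
\end{equation}
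Choose $N_1\in(N_0,N_0+J]$ with $\|N_1\alpha\|\le\ve$. Then $P_{N_1}\le2^J\eta=1$.

There is $r$ with $1\le r\le q'$ and $\|x+(N_1+r)\alpha\|\le2/q'\le2/(Rq)$. Define the integer $b\ge0$ by $bq<r\le(b+1)q$. By \eqref{stay}, \eqref{cocycle} and the second inequality in \eqref{sup},
\[
\eta<P_{N_1+(b+1)q}=P_{N_1+bq}\,P_q\big(\alpha,x+(N_1+bq)\alpha\big)\le\frac{4\pi B}R\,P_{N_1+bq}=\frac\eta2\,P_{N_1+bq}.
\]
So $P_{N_1+bq}>2$. Let $b'$ be the least non-negative integer with $P_{N_1+b'q}\ge2$. Then $1\le b'\le b<q'/q$. The first inequality in \eqref{sup} gives $P_{N_1+b'q}\le2B$, and \eqref{qq} gives $\|(N_1+b'q)\alpha\|\le2\ve$.
\end{proof}

\begin{lem}\label{lem:uinv}
With $u$ as in Lemma \ref{lem:u}, we have $u^{-1}\in\Sigma$.
\end{lem}

\begin{proof}
Given $\ve>0$, let $J$ be as in the previous proof. There is an index at which the product is at most $2^{-J}|u|^{-2}$. Among the next $J$ indices there is an $M$ with $\|M\alpha\|\le\ve$, and it satisfies $P_M\le|u|^{-2}$. Choose $m\ge1$ with $|u|^{-2}<|u^mQ_M|\le|u|^{-1}$. By \eqref{orbit}, the point $(x+M\alpha,u^mQ_M)$ lies in $\Omega$. Letting $\ve\to0$, we obtain $v\in\Sigma$ with $|v|<1$.

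The group $Y=\CC^*/u^{\ZZ}$ is compact, so the powers of $v$ accumulate at its identity. That is, $v^{n_i}u^{m_i}\to1$ for certain integers $m_i$ and $n_i\to\infty$. As $|v|<1<|u|$, we have $m_i\to\infty$. Thus $v^{n_i}u^{m_i-1}\in\Sigma$ for large $i$, and these numbers tend to $u^{-1}$.
\end{proof}

Every fibre of $\Omega$ is therefore invariant under $u^{\ZZ}$. So $\Omega$ is the full preimage of a closed subset of the compact space $\TT\times Y$. Call a set $K\subset\TT\times Y$ \emph{admissible} if it is closed and non-empty, and if $K_y=g(y)K_{y-\alpha}$ for all $y\ne0$. The image of $\Omega$ is admissible, so the next lemma completes the proof of Theorem \ref{thm1}. Its proof adapts Furstenberg's argument for compact group extensions \cite{Fu} to the presence of a singularity.

\begin{lem}
The only admissible set is $\TT\times Y$.
\end{lem}

\begin{proof}
Let $K$ be admissible and let $K_y\ne\emptyset$. One of the half-orbits $\{y+j\alpha:j\ge1\}$ and $\{y-j\alpha:j\ge0\}$ avoids $0$, and the fibres over that half-orbit are non-empty. By compactness, all fibres of $K$ are non-empty.

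By Zorn's lemma every admissible set contains a minimal one, so we may assume that $K$ is minimal. For $w\in Y$, the set $wK$ obtained by multiplying all fibres by $w$ is also a minimal admissible set. The intersection $K\cap wK$ is admissible or empty. Hence $wK$ is equal to $K$ or disjoint from it. It follows that each fibre $K_y$ is a single coset of the closed subgroup $G=\{w\in Y:wK=K\}$.

Suppose that $G\ne Y$, and let $\chi$ be a non-trivial character of $Y$ which is trivial on $G$. The function $h(y)=\chi(K_y)$ has a compact graph, so it is continuous on $\TT$. It satisfies
\begin{equation}\label{cob}
\chi(g(y))=\frac{h(y)}{h(y-\alpha)}\qquad(y\ne0).
\end{equation}
As a character of $\CC^*$, $\chi$ has the form $\chi(z)=|z|^{i\tau}(z/|z|)^n$ with $\tau\in\mathbb R$ and $n\in\ZZ$. For $0<y<1$ we then have
\[
\chi(g(y))=(2\sin\pi y)^{i\tau}\,e^{i\pi n(y-1/2)} .
\]
The right side of \eqref{cob} has a limit as $y\to0$, which forces $\tau=0$. It is also continuous on $\TT$ with winding number zero, which forces $n=0$. So $\chi$ is trivial, a contradiction. Hence $G=Y$ and $K=\TT\times Y$.
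\end{proof}

\section{The products at two consecutive denominators}\label{sec4}

Let $0<\xi<1$, and let $\beta\in(0,1)$ be an irrational with bounded partial quotients. Put $\theta=\xi/(1+\xi\beta)$ and
\begin{equation}\label{Ddef}
D(\xi,\beta)=\prod_{n=1}^\infty\Big(1-\frac{\theta\{n\beta\}}n\Big)\Big(1+\frac{\theta(1-\{n\beta\})}n\Big),\qquad H(\xi,\beta)=2\pi\theta\,D(\xi,\beta).
\end{equation}
For $n\ge2$ the logarithm of the $n$-th factor is $\theta(1-2\{n\beta\})/n+O(n^{-2})$. By \eqref{ostr} the product converges, at a rate which depends only on a bound for the partial quotients of $\beta$. Writing $a=\lfloor1/\beta\rfloor$, we set
\[
\xi'=\frac1{a+\xi},\qquad\beta'=\frac1\beta-a,\qquad\theta'=\frac{\xi'}{1+\xi'\beta'}=\frac\beta{1+\xi\beta}.
\]
We write $D,H$ for the values of \eqref{Ddef} at $(\xi,\beta)$, and $D',H'$ for the values at $(\xi',\beta')$.

\begin{lem}\label{lem:lim}
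Let $\alpha$ have bounded partial quotients, and suppose that $(\xi_k,\beta_k)\to(\xi,\beta)$ along a subsequence. Then along this subsequence
\[
P_{q_k}(\alpha)\to H,\qquad P_{q_{k-1}}(\alpha)\to H',\qquad\frac{P_{q_k-1}(\alpha)}{q_k}\to D,\qquad\frac{P_{q_{k-1}-1}(\alpha)}{q_{k-1}}\to D' .
\]
\end{lem}

\begin{proof}
Hauke \cite[Proposition 7]{H2}, extending a formula of Aistleitner and Borda \cite{AB}, proved that for such $\alpha$
\[
P_{q_k}(\alpha)=(1+o(1))\,2\pi\theta_k\prod_{n\le q_k/2}\Big(1-\frac{\theta_k\{n\beta_k\}}n\Big)\Big(1+\frac{\theta_k(1-\{n\beta_k\})}n\Big)+o(1).
\]
The limits $\xi$ and $\beta$ are irrational, with partial quotients at most $\limsup_ka_k$. So each factor converges to the corresponding factor in \eqref{Ddef}. The tails are uniformly close to $1$ by \eqref{ostr}, and the first limit follows. The second follows because $(\xi_{k-1},\beta_{k-1})\to(\xi',\beta')$. For the other two, use $P_{q_k}(\alpha)=2\sin(\pi\theta_k/q_k)P_{q_k-1}(\alpha)$.
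\end{proof}

The product $D$ converges only conditionally, which makes it awkward to estimate. We now show that the conditionally convergent part cancels in the combination $D\cdot(D')^\xi$. This is a multiplicative counterpart of Wilton's functional equation \cite{Wi}; reciprocity formulas for $q$-Pochhammer symbols also appear in \cite{BD}.

\begin{prop}\label{prop:rec}
Put $w_m=\lfloor m/\beta\rfloor+\xi m$, and define
\[
\gamma(w)=\frac{\big(w(w+1)\big)^\xi\,\Gamma(w+1-\xi)}{\Gamma(w+1+\xi)},\qquad\Pi=\prod_{m=1}^\infty\gamma(w_m).
\]
Then
\begin{equation}\label{rec}
H\cdot(H')^\xi=\frac{2\pi\xi}{\Gamma(1+\xi)}\,\Pi,\qquad D\cdot(D')^\xi=\frac{(1+\xi\beta)^{1+\xi}}{(2\pi\beta)^\xi\,\Gamma(1+\xi)}\,\Pi,
\end{equation}
and
\begin{equation}\label{Pibound}
\frac{2\xi(1-\xi^2)}{3(w_1+1)^3}\le-\log\Pi\le\frac38\,\xi(1-\xi^2)\sum_{m=1}^\infty\frac1{w_m(w_m+1)} .
\end{equation}
\end{prop}

\begin{proof}
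We begin with \eqref{Pibound}. For $v\ge2$,
\[
\Delta(v):=\log\frac{\gamma(v)}{\gamma(v-1)}=\xi\log\frac{v+1}{v-1}-\log\frac{v+\xi}{v-\xi}=2\sum_{j\ge1}\frac{\xi-\xi^{2j+1}}{(2j+1)v^{2j+1}} .
\]
All terms are positive, and $\xi-\xi^{2j+1}\le j\xi(1-\xi^2)$. The ratio $2j/(2j+1)$ equals $2/3$ for $j=1$ and is always below $1$. The first term of $\sum_{j\ge1}v^{-2j-1}=1/(v(v^2-1))$ is at least three quarters of the sum. Hence
\[
\frac{2\xi(1-\xi^2)}{3v^3}\le\Delta(v)\le\frac34\cdot\frac{\xi(1-\xi^2)}{(v-1)v(v+1)} .
\]
Since $\gamma(w)\to1$ as $w\to\infty$, we have $-\log\gamma(w)=\sum_{i\ge1}\Delta(w+i)$ for $w\ge1$. The upper bounds telescope, and \eqref{Pibound} follows. As $w_m\ge m$, the product $\Pi$ converges.

For \eqref{rec}, put $n_m=\lfloor m/\beta\rfloor$. The $n$-th factor of $D$ and the $m$-th factor of $D'$ can be written as
\[
\frac{(n+\xi\lfloor n\beta\rfloor)(n+\xi\lfloor n\beta\rfloor+\xi)}{(1+\xi\beta)^2n^2}\qquad\text{and}\qquad\frac{(\theta')^2\,w_m(w_m+1)}{m^2},
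\]
respectively. We have $\lfloor n\beta\rfloor=m$ exactly for $n_m<n\le n_{m+1}$, and
\[
\prod_{n_m<n\le n_{m+1}}(n+\xi m)(n+\xi m+\xi)=\frac{\Gamma(w_{m+1}+1-\xi)\,\Gamma(w_{m+1}+1)}{\Gamma(w_m+1)\,\Gamma(w_m+1+\xi)} .
\]
Multiply these identities for $0\le m<M$, and put $N=n_M$ and $w=w_M=N+\xi M$. We find that the first $N$ factors of $D$, multiplied by the $\xi$-th power of the first $M$ factors of $D'$, give $R_M\prod_{m=1}^M\gamma(w_m)$, where
\[
R_M=\frac{\Gamma(w+1)\,\Gamma(w+1+\xi)\,(\theta')^{2\xi M}}{\Gamma(1+\xi)\,(1+\xi\beta)^{2N}\,(N!)^2\,(M!)^{2\xi}} .
\]
By Stirling's formula,
\[
R_M\sim\frac1{\Gamma(1+\xi)}\cdot\frac wN\Big(\frac w{2\pi M}\Big)^\xi\Big(\frac w{(1+\xi\beta)N}\Big)^{2N}\Big(\frac{\theta'w}M\Big)^{2\xi M}.
\]
Let $M\to\infty$ through values with $\{M/\beta\}\to0$. Then $w=(1+\xi\beta)N+o(1)=M/\theta'+o(1)$, so the last two factors tend to $1$. Therefore
\[
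D\cdot(D')^\xi=\frac{1+\xi\beta}{(2\pi\theta')^\xi\,\Gamma(1+\xi)}\,\Pi .
\]
Both formulas in \eqref{rec} are rearrangements of this one.
\end{proof}

We record three consequences of \eqref{Pibound}. Always $w_m\ge m$. If $\beta<1/2$ then $w_m\ge2m$, and the sum in \eqref{Pibound} is at most $1-\log2$. Hence
\begin{equation}\label{Pi2}
\Pi\le1,\qquad\log\Pi\ge-\tfrac38\,\xi(1-\xi^2),\qquad\log\Pi\ge-0.116\,\xi(1-\xi^2)\ \text{ if }\beta<\tfrac12 .
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We use the values
\begin{gather*}
\min_{s>0}\Gamma(s)=0.8856\ldots,\qquad\Gamma(\sqrt2)=0.8865\ldots,\\
\Gamma(1+\phi)=0.8956\ldots,\qquad\Gamma(7/4)=0.9190\ldots.
\end{gather*}

If $\alpha$ has unbounded partial quotients, then $\liminf_NP_N(\alpha)=0$ by \cite{Lu}, and Proposition \ref{prop:sup} gives $\limsup_NP_N(\alpha)/N\ge1$. From now on the partial quotients are bounded.

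\subsection{The numbers equivalent to $\phi$ or $\sqrt2$}
If $\alpha$ is equivalent to $\phi$, then $(\xi_k,\beta_k)\to(\phi,\phi)$, and the corresponding $\theta$ is $1/\sqrt5$. By Lemma \ref{lem:lim},
\[
P_{q_k}(\alpha)\to C_1,\qquad\frac{P_{q_k-1}(\alpha)}{q_k}\to\frac{\sqrt5\,C_1}{2\pi}.
\]
In the same way $P_{q_k}(\alpha)\to C_2$ if $\alpha$ is equivalent to $\sqrt2$.

In these two cases $H=H'$, so \eqref{rec} yields bounds for the constants. For $\xi=\beta=\phi$, the quotient $2\pi\xi/\Gamma(1+\xi)$ lies between $4.333$ and $4.339$, and $0.014\le-\log\Pi\le0.144$ by \eqref{Pibound} and \eqref{Pi2}. For $\xi=\beta=\sqrt2-1$ it lies between $2.934$ and $2.938$, and $0\le-\log\Pi\le0.04$. Taking $(1+\xi)$-th roots, we get
\[
2.26<C_1<2.46,\qquad2.08<C_2<2.15 .
\]
This proves the last sentence of the theorem. It remains to prove the two bounds involving $2.08$ and $0.88$.

\subsection{The lower limit}
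Let $\alpha$ be equivalent to neither $\phi$ nor $\sqrt2$. We claim that $\xi_k\le7/18$ for infinitely many $k$. This is clear if infinitely many digits are at least $3$. Otherwise the digits eventually lie in $\{1,2\}$, and $(a_{k+1},a_{k+2})=(2,1)$ for infinitely many $k$. For large such $k$ we have $\xi_{k+2}\le3/4$, so $\xi_{k+1}\ge4/7$ and $\xi_k\le7/18$.

We may therefore apply Lemma \ref{lem:lim} with some $\xi\le7/18$. By \eqref{rec} and \eqref{Pi2},
\begin{equation}\label{vahlen}
\min(H,H')^{1+\xi}\le\frac{2\pi\xi}{\Gamma(1+\xi)}<7.1\,\xi .
\end{equation}
The function $\xi\cdot2.08^{-\xi}$ increases on $[0,1]$, and
\[
7.1\cdot\tfrac7{18}<2.762<2.765<2.08^{25/18}.
\]
Hence $7.1\,\xi<2.08^{1+\xi}$, and $\liminf_NP_N(\alpha)\le\min(H,H')<2.08$.

\subsection{The upper limit}
Let $\alpha$ not be equivalent to $\phi$, so that $A=\limsup_ka_k\ge2$. Apply Lemma \ref{lem:lim} along a subsequence on which $a_k=A$. If $A=2$, then $\xi\le3/4$ and $\beta\le3/7$. If $A\ge3$, then $\xi\le1$ and $\beta\le1/3$. Since $\xi(1-\xi^2)\le0.385$, formulas \eqref{rec} and \eqref{Pi2} give
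\begin{equation}\label{maxD}
(1+\xi)\log\max(D,D')\ge F(\xi,\beta)-0.045,
\end{equation}
where
\[
F(\xi,\beta)=(1+\xi)\log(1+\xi\beta)-\xi\log(2\pi\beta)-\log\Gamma(1+\xi).
\]

The function $F$ decreases in $\beta$ and is concave in $\xi$. Indeed, with $y=\beta(1+\xi)/(1+\xi\beta)$,
\[
\frac{\partial F}{\partial\beta}=\frac{\xi(\beta-1)}{\beta(1+\xi\beta)}\le0,\qquad\frac{\partial^2F}{\partial\xi^2}=\frac{2y-y^2}{1+\xi}-\sum_{j\ge1}\frac1{(j+\xi)^2}<0,
\]
because $2y-y^2\le1$ and the series exceeds $1/(1+\xi)$. To show that the right side of \eqref{maxD} exceeds $(1+\xi)\log0.88$, it is thus enough to check the endpoints
\[
F(0,\beta)=0,\qquad F\big(\tfrac34,\tfrac37\big)>-0.171,\qquad F\big(1,\tfrac13\big)=\log\frac8{3\pi}>-0.164 .
\]
As $\log0.88<-0.127$, the inequality holds at all three. Hence $\limsup_NP_N(\alpha)/N\ge\max(D,D')>0.88$, and Theorem \ref{thm2} is proved.

\begin{rem}
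Inequality \eqref{vahlen} plays the part of Vahlen's theorem on two consecutive convergents. It also recovers Hauke's threshold $7$, and with it the threshold $23$ of \cite{GNZ}. If the digits are bounded and infinitely many are at least $7$, we can take $\xi\le1/7$. The middle term of \eqref{vahlen} is then at most $2\pi/\Gamma(1/7)<1$. So for $x=0$ the semigroup $\Sigma$ of Section \ref{sec3} has an element of modulus less than $1$, and its powers show that $\liminf_NP_N(\alpha)=0$.
\end{rem}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Let $\limsup_ka_k\le3$, and let $m(N)$ be the number of non-zero digits in the Ostrowski expansion of $N$. In the computer-assisted proof of their main theorem, Gayfulin and Hauke \cite[Section 3]{GH} show that
\[
P_N(\alpha)\ge c\,\lambda^{m(N)}\qquad(N\ge1)
\]
with constants $c=c(\alpha)>0$ and $\lambda>1$. Thus, along a sequence on which $P_N(\alpha)$ is bounded, $N$ is a sum of boundedly many denominators $q_j$. After passing to a subsequence, each summand is constant or tends to infinity. Since $\|q_j\alpha\|\to0$, we conclude that
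\begin{equation}\label{escape}
M_k\alpha\to y\ \text{ in }\TT,\quad y\notin\ZZ\alpha+\ZZ\qquad\Longrightarrow\qquad P_{M_k}(\alpha)\to\infty .
\end{equation}

\subsection{Proof of (i)}
If $x=j\alpha$ with $j<0$, then $Q_N(\alpha,x)$ is eventually zero. If $x=j\alpha$ with $j\ge0$, then $P_N(\alpha,x)=P_{N+j}(\alpha)/P_j(\alpha)$ is bounded away from zero. Now let $x\notin\ZZ\alpha+\ZZ$. By Theorem \ref{thm1} it suffices to verify \eqref{hyp}.

Choose $M=M_k\in\{1,\ldots,q_k\}$ with $x\equiv M\alpha+v$ and $|v|\le2/q_k$. Apply Lemma \ref{lem:exp} with $t=r\alpha$ for $M<r\le q_k$. By \eqref{cot2} and \eqref{sup},
\[
P_{q_k-M}(\alpha,x)\ll_\alpha P_{q_k-M}(\alpha,M\alpha)=\frac{P_{q_k}(\alpha)}{P_M(\alpha)}\le\frac B{P_M(\alpha)} .
\]
This tends to zero by \eqref{escape}.

Next choose $M=M_k\in\{1,\ldots,q_k\}$ so that $\|x+M\alpha\|$ is minimal. Write $x+M\alpha\equiv-v$ with $|v|=\|x+M\alpha\|\le2/q_k$. For $1\le j<M$, minimality gives $\|j\alpha+v\|=\|x+(M-j)\alpha\|\ge|v|$, and hence $\|j\alpha+v\|\ge\|j\alpha\|/2$. The equality case of Lemma \ref{lem:exp} and \eqref{cot2} now give
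\[
P_{M-1}(\alpha,x)=\prod_{j=1}^{M-1}|2\sin\pi(j\alpha+v)|\gg_\alpha P_{M-1}(\alpha)\ge\tfrac12P_M(\alpha).
\]
Since $M_k\alpha\to-x$, this tends to infinity by \eqref{escape}.

\subsection{Proof of (ii)}
Let $\ell$ be the period length of $\alpha$. By \cite[Theorem 1]{GNZ}, the functions $G_i(\ve)=P_{q_i}(\alpha,\ve/q_i)$ converge locally uniformly as $i\to\infty$ in any residue class modulo $2\ell$. Let $\mathcal G$ be the countable family formed by all the $G_i$ and these finitely many limits.

Suppose that $P_N(\alpha)$ converges to a finite limit along a subsequence. As noted above, $N=q_{i_1}+\cdots+q_{i_s}$ with $i_1\ge\cdots\ge i_s$ and $s$ bounded. By \eqref{cocycle},
\[
P_N(\alpha)=\prod_{\nu=1}^sG_{i_\nu}(\ve_\nu),\qquad\ve_\nu=q_{i_\nu}\sum_{\mu<\nu}(q_{i_\mu}\alpha-p_{i_\mu}).
\]
Refining the subsequence, we may assume that $s$ and the residues of the $i_\nu$ modulo $2\ell$ are constant. We may also assume that each $i_\nu$, and each difference $i_\mu-i_\nu$ with $\mu<\nu$, is constant or tends to infinity.

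Each $\ve_\nu$ is a sum of terms
\[
q_i(q_{i+d}\alpha-p_{i+d})=(-1)^{i+d}\,\theta_i\,\xi_{i+1}\cdots\xi_{i+d}.
\]
Such a term lies in $\QQ(\alpha)$, and it tends to zero if $d\to\infty$. If $d$ is constant and $i\to\infty$ in a residue class, then it converges to an element of $\QQ(\alpha)$. Indeed, the $\xi_{i+j}$ are eventually constant, and $\beta_i$ tends to a number with the reversed period, which lies in $\QQ(\alpha)$ by Galois's theorem.

Every finite limit point of $P_N(\alpha)$ is therefore a finite product of numbers $G(\ve)$ with $G\in\mathcal G$ and $\ve\in\QQ(\alpha)$. There are only countably many such products, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{AB} C. Aistleitner and B. Borda, \emph{Quantum invariants of hyperbolic knots and extreme values of trigonometric products}, Math. Z. 302 (2022); arXiv:2006.08578.

\bibitem{ATZ} C. Aistleitner, N. Technau and A. Zafeiropoulos, \emph{On the order of magnitude of Sudler products}, Amer. J. Math. 145 (2023); arXiv:2002.06602.

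\bibitem{BD} S. Bettin and S. Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. 382 (2022).

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, \emph{On the product $\prod_{k=1}^n(1-z^{a_k})$}, Acad. Serbe Sci. Publ. Inst. Math. 13 (1959), 29--34.

\bibitem{FL} K. Fr\k{a}czek and M. Lema\'nczyk, \emph{On symmetric logarithm and some old examples in smooth ergodic theory}, Fund. Math. 180 (2003), 241--255.

\bibitem{Fu} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem{GH} D. Gayfulin and M. Hauke, \emph{Hausdorff dimension estimates for Sudler products with positive lower bound}, arXiv:2312.06548.

\bibitem{GKN} S. Grepstad, L. Kaltenb\"ock and M. Neum\"uller, \emph{A positive lower bound for $\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\varphi|$}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1810.02301.

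\bibitem{GNZ} S. Grepstad, M. Neum\"uller and A. Zafeiropoulos, \emph{On the order of magnitude of Sudler products II}, arXiv:2109.04342.

\bibitem{H1} M. Hauke, \emph{On extreme values for the Sudler product of quadratic irrationals}, Acta Arith. 204 (2022); arXiv:2111.12974.

\bibitem{H2} M. Hauke, \emph{On the asymptotic behaviour of Sudler products for badly approximable numbers}, J. Math. Anal. Appl. 531 (2024).

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Lu} D. S. Lubinsky, \emph{The size of $(q;q)_n$ for $q$ on the unit circle}, J. Number Theory 76 (1999), 217--247.

\bibitem{Pe} Y. Peres, \emph{A combinatorial application of the maximal ergodic theorem}, Bull. London Math. Soc. 20 (1988), 248--252.

\bibitem{MV} P. Verschueren and B. Mestel, \emph{Growth of the Sudler product of sines at the golden rotation number}, J. Math. Anal. Appl. 433 (2016); arXiv:1411.2252.

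\bibitem{Wi} J. R. Wilton, \emph{An approximate functional equation with applications to a problem of Diophantine approximation}, J. Reine Angew. Math. 169 (1933), 219--237.

\end{thebibliography}

\end{document}
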